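\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A converse to Grothendieck's theorem]{A converse to Grothendieck's theorem\\ on the metric approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Banach space $X$ containing $\ell_1$ admits, for each $\lambda$, an equivalent norm failing the $\lambda$-bounded approximation property. The same is true whenever the pairing of two bounded martingales with values in $X^*$ and $X^{**}$ can diverge. Convergence of all such pairings is exactly the condition under which operators from $\ell_1$ to $X$ are metrically approximable for all equivalent norms. As an application, Grothendieck's theorem has a converse for Banach lattices, $C^*$-algebras, and weakly sequentially complete spaces. For $\ell_1$ itself, we find the optimal constant.
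\end{abstract}
\maketitle

\section{Introduction and the Main Results}

A Banach space has the \emph{approximation property} (AP) if its identity is a limit of finite-rank operators, uniformly on compact sets. If these operators can be taken of norm at most $\lambda$, the space has the \emph{$\lambda$-bounded approximation property} ($\lambda$-BAP), and the $1$-BAP is the \emph{metric approximation property} (MAP). Allowing compact operators, one gets the weaker \emph{$\lambda$-bounded compact approximation property}. Although the MAP is an isometric notion, a theorem going back to Grothendieck derives it from isomorphic assumptions.

\begin{thm}[{see \cite{G}, \cite[Chapter VIII]{DU}, and \cite{O1}}]\label{groth}
Let $X$ be a Banach space such that $X^*$ has the AP. If $X^*$ or $X^{**}$ has the Radon--Nikod\'ym property {\rm(RNP)}, then $X$ has the MAP in every equivalent norm.
\end{thm}

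The first assumption is necessary: by Figiel and Johnson \cite{FJ}, if $X$ has the $\lambda$-BAP in every equivalent norm, then $X^*$ has the AP. The role of the RNP has been much less clear. In her paper on local reflexivity, Oja \cite[Section 4]{O2} applies a version of Theorem \ref{groth} for pairs and asks whether the RNP is essential there. She links this to the old question of whether a dual space with the AP must have the MAP. For a long time, it was not even known whether $\ell_1$ has the MAP in every equivalent norm (see \cite[Section 3]{C}).

Recently, OpenAI \cite[Corollary 1.3]{OAI} used Lipschitz-free spaces to construct, for each integer $p\ge1$, an equivalent norm on real $\ell_1$ failing the $p$-BAP. Ma \cite{M} deduced that a dual space with the AP can fail the $\lambda$-BAP for every $\lambda$. The renorming theorem of \cite{OAI} passes at once to spaces with a \emph{complemented} copy of $\ell_1$. But approximation properties are not inherited by subspaces, and the question remains how far Theorem \ref{groth} extends. Our first result shows that any copy of $\ell_1$ is an obstruction.

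\begin{thm}\label{ell1}
Let $X$ be a Banach space containing an isomorphic copy of $\ell_1$. Then, for every $\lambda\ge1$, there exists an equivalent norm on $X$ in which $X$ fails the $\lambda$-bounded compact approximation property, and hence the $\lambda$-BAP.
\end{thm}

Behind Theorem \ref{ell1} there is a Radon--Nikod\'ym condition that concerns $X^*$ and $X^{**}$ jointly. To state it, we fix some notation. Banach spaces are real or complex. We write $B_X$ for the closed unit ball, and $\cL(Z,X)$ and $\cF(Z,X)$ for the spaces of bounded and of finite-rank operators. In a probability space, a \emph{positive set} is a measurable set of positive measure, and a \emph{partition} is a finite partition $\cP$ into positive sets. The corresponding conditional expectation is $E_\cP$.

\begin{defn}
A Banach space $X$ has the \emph{martingale pairing property} if, whenever $(f_n)$ and $(g_n)$ are uniformly bounded martingales with values in $X^*$ and $X^{**}$, relative to the same increasing sequence of partitions, the scalar sequence $\langle f_n,g_n\rangle$ converges almost surely.
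\end{defn}

If $X^*$ or $X^{**}$ has the RNP, then $X$ has this property. Indeed, one of the martingales converges almost surely in norm, within a separable subspace, and the other converges almost surely pointwise on that subspace. The property is clearly stable under finite direct sums. It is therefore strictly weaker than the Radon--Nikod\'ym assumption in Theorem \ref{groth}. For example, if $JT$ is the James tree space, then $JT^{**}$ has the RNP and $JT^*$ does not \cite{LS}. So $JT\oplus JT^*$ has the martingale pairing property, while its dual and its bidual both fail the RNP.

\begin{thm}\label{main}
For a Banach space $X$, the following are equivalent.
\begin{itemize}
\item[$1^\circ$] $X$ has the martingale pairing property.
\item[$2^\circ$] For every equivalent norm on $X$ and every Banach space $Z$ isomorphic to $\ell_1$, each $S\in\cL(Z,X)$ is the pointwise limit of a net of finite-rank operators of norm at most $\|S\|$.
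\item[$3^\circ$] There exists $\lambda\ge1$ such that, for every equivalent norm on $X$ and every Banach space $Z$ isomorphic to $\ell_1$, each $S\in\cL(Z,X)$ is the pointwise limit of a net of compact operators of norm at most $\lambda\|S\|$.
\end{itemize}
These conditions imply that $X$ contains no copy of $\ell_1$. They hold whenever, for some fixed $\lambda$, the space $X$ has the $\lambda$-bounded compact approximation property in every equivalent norm.
\end{thm}

Thus the conclusion of Theorem \ref{groth} always forces a martingale convergence theorem. The implication $1^\circ\Rightarrow2^\circ$ is a positive result of Grothendieck's type which needs no RNP. The implication $3^\circ\Rightarrow2^\circ$ says that the best $\lambda$ in $3^\circ$ is either $1$ or $\infty$.

The norms in \cite{OAI} that fail the $p$-BAP are $D$-equivalent to the usual one with $D=600p^2+300p+10$. Our method gives the exact dependence.

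\begin{thm}\label{sharp}
Let $D\ge1$. Every norm $|\cdot|$ on $\ell_1$ with $D^{-1}\|z\|_1\le|z|\le\|z\|_1$ has the $\frac{D+1}2$-BAP. There exists such a norm failing the $\lambda$-BAP for all $\lambda<\frac{D+1}2$.
\end{thm}

The three theorems are proved in Section 3. In Section 4, we deduce that a Banach lattice, a $C^*$-algebra, or a weakly sequentially complete space has the MAP in every equivalent norm if and only if its dual has the AP and the RNP. We also show that the norms with the MAP are nowhere dense on any space containing $\ell_1$, and that Theorem \ref{main} gives bad renormings of Hagler's tree space, which does not contain $\ell_1$. For the identity operator of a general space, our condition is a necessary one. We do not claim that the martingale pairing property and the AP of $X^*$ imply the MAP of $X$.

The proofs rest on the Main Lemma of Section 2 and do not use \cite{OAI}. As in the work of Enflo \cite{E} and Davie \cite{Da}, we look for a ``trace'' that vanishes on compact operators but not on the identity. It comes from the following observation. Given two distinct binary sequences, ask whether they first differ at an even place. Group the places as $(0,1),(2,3),\dots$ and apply one random permutation of $\{0,1\}^2$ to all the groups. Then the answer is ``yes'' with probability $2/3$, whatever the two sequences are. With the grouping $(1,2),(3,4),\dots$, the probability is $1/3$ for all sequences that agree at place $0$. Yet all these transformations preserve the measure, and so they do not change the trace of a continuous kernel.

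\section{The Main Lemma}

Let $(\Omega,\mu)$ be a probability space. We identify $\cL(L_1(\mu),L_\infty(\mu))$ isometrically with $L_\infty(\mu\otimes\mu)$, a kernel $H$ acting by
\[
(Hh)(\om)=\int H(\om,\om')h(\om')\,d\mu(\om').
\]
A \emph{step kernel} over a partition $\cP$ is a kernel $k$ with a constant value $k(A,B)$ on each rectangle $A\times B$, $A,B\in\cP$. Put $\tr k=\sum_{A\in\cP}\mu(A)k(A,A)$. This number does not change when $\cP$ is refined. Since $L_\infty(\mu)$ has the AP, step kernels are dense in the space of compact operators from $L_1(\mu)$ to $L_\infty(\mu)$. Hence $\tr$ extends to a linear functional on that space, and
\[
|\tr H|\le\|H\|,\qquad \tr(\varphi\otimes\psi)=\int\varphi\psi\,d\mu\quad(\varphi,\psi\in L_\infty(\mu)).
\]

Let $\Gamma$ be an alphabet of $d\ge2$ letters, and let $\Delta$ be the space of sequences $\om=(\om_0,\om_1,\dots)$ of letters, with the uniform product measure. Let $\kappa_0$ and $\kappa_1$ be scalar functions on the set of ordered pairs of distinct letters, with mean values $a_0$ and $a_1$. They define an \emph{alternating kernel} on $\Delta$ by
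\[
K(\om,\om')=\kappa_{n\bmod 2}(\om_n,\om'_n),\qquad n=\min\{j:\om_j\ne\om'_j\}.
\]
We put $\gap K=a_0-a_1$. More generally, let $\Lambda$ be a finite set with the uniform measure. A kernel on $\Lambda\times\Delta$ is \emph{alternating} if it equals one and the same alternating kernel on all diagonal blocks $(\{v\}\times\Delta)^2$, and is constant on each block $(\{v\}\times\Delta)\times(\{v'\}\times\Delta)$ with $v\ne v'$. Its gap is that of the diagonal blocks.

\begin{lem}[Main Lemma]\label{ML}
Let $M$ be a positive multiple of $(d^2)!$, let $q\ge M$ be a power of $2$, and let $\Lambda$ have $q^2$ elements. Let $K$ be an alternating kernel on $\Lambda\times\Delta$. Then there exist a probability space $(\Omega,\mu)$, a step kernel $k$ on $\Omega$, and operators
\[
\alpha:L_\infty(\Lambda\times\Delta)\to L_\infty(\mu),\qquad \beta:L_1(\mu)\to L_1(\Lambda\times\Delta),
\]
with $\|\alpha\|\le M$ and $\|\beta\|\le1$, such that
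\begin{itemize}
\item[$1^\circ$] $\tr(\alpha H\beta)=0$ for every compact $H:L_1(\Lambda\times\Delta)\to L_\infty(\Lambda\times\Delta)$,
\item[$2^\circ$] $\|\alpha K\beta-k\|\le 3\|K\|/M$,
\item[$3^\circ$] $\tr k=\dfrac{d-1}{2(d+1)}\gap K$.
\end{itemize}
Moreover, if $K$ vanishes off the diagonal blocks, then $\|\alpha K\|\le\|K\|$.
\end{lem}

\begin{proof}
(a) We use the standard construction of independent variables from polynomials over a finite field. Identify $\Lambda$ with $\F^2$, where $\F$ is the field with $q$ elements, and fix a nontrivial additive character $\chi:\F\to\{-1,1\}$. Choose $C\subset\F$ with $M$ elements. Let $(\pi_c)_{c\in C}$ be a list of permutations of $\Gamma^2$ in which every permutation appears equally often.

A permutation $\pi$ of $\Gamma^2$ defines two measure-preserving maps of $\Delta$. The map $\pi^{(0)}$ applies $\pi$ to each of the pairs $(\om_0,\om_1),(\om_2,\om_3),\dots$. The map $\pi^{(1)}$ keeps $\om_0$ and applies $\pi$ to each of $(\om_1,\om_2),(\om_3,\om_4),\dots$.

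Let $\Pi$ be the set of polynomials $p(z)=p_3z^3+p_2z^2+p_1z+p_0$ over $\F$ with $p_3\in\{0,1\}$, equipped with the uniform measure. Let $\Omega=\Pi\times\Delta$, with the product measure $\mu$. For $c\in C$, put
\[
\chi_c(p)=\chi(cp_2),\qquad \theta_c(p,\om)=\bigl((c,p(c)),\,\pi_c^{(p_3)}\om\bigr)\in\Lambda\times\Delta.
\]
Given either value of $p_3$, the map $\theta_c$ is uniformly distributed on $(\{c\}\times\F)\times\Delta$. In particular, $\theta_c$ is independent of $p_3$, and composition with $\theta_c$ is a weak$^*$ continuous contraction between the $L_\infty$-spaces. We may therefore define $\alpha$ and $\beta$ by
\[
\alpha\varphi=\sum_{c\in C}\chi_c\cdot(\varphi\circ\theta_c),\qquad
\beta^*\psi=\frac{(-1)^{p_3}}M\sum_{c\in C}\chi_c\cdot(\psi\circ\theta_c).
\]
Clearly, $\|\alpha\|\le M$ and $\|\beta\|\le1$.

\medskip
(b) For all $c,c'\in C$ and $\varphi,\psi\in L_\infty(\Lambda\times\Delta)$, we have
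\begin{equation}\label{zero}
\int(-1)^{p_3}\chi_c\chi_{c'}\,(\varphi\circ\theta_c)(\psi\circ\theta_{c'})\,d\mu=0.
\end{equation}
For $c=c'$, this holds because $\chi_c^2=1$ and $\theta_c$ is independent of $p_3$. For $c\ne c'$, the variables $p_3$, $p_2$, $p(c)$, $p(c')$, and $\om$ are independent. The only factor involving $p_2$ is then $\chi_c\chi_{c'}=\chi((c+c')p_2)$, and it has mean zero since $c+c'\neq0$.

Summing \eqref{zero}, we get $\int(\alpha\varphi)(\beta^*\psi)\,d\mu=0$. This is $1^\circ$ for $H=\varphi\otimes\psi$. The general case follows by linearity and continuity.

\medskip
(c) The kernel of $\alpha K\beta$ at $\xi=(p,\om)$, $\xi'=(p',\om')$ equals
\[
\frac{(-1)^{p'_3}}M\sum_{c,c'\in C}\chi_c(p)\chi_{c'}(p')\,K(\theta_c\xi,\theta_{c'}\xi').
\]
Let $k_1$ be the contribution of the terms with $(c,p(c))\ne(c',p'(c'))$. It depends only on $p$ and $p'$. For $p=p'$, these are the terms with $c\ne c'$. Applying \eqref{zero} to indicators of the sets $\{v\}\times\Delta$, we see that $\tr k_1=0$.

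If $p\ne p'$, then $p-p'$ has at most three roots. Hence at most three terms remain, and their contribution has modulus at most $3\|K\|/M$.

If $p=p'$, the remaining terms contribute
\begin{equation}\label{diag}
\frac{(-1)^{p_3}}M\sum_{c\in C}K\bigl(\pi_c^{(p_3)}\om,\pi_c^{(p_3)}\om'\bigr),
\end{equation}
where $K$ now stands for the diagonal block. Let $p_3=0$ and $\om\ne\om'$. Consider the first pair of places $(2j,2j+1)$ on which $\om$ and $\om'$ differ. As $c$ runs through $C$, the entries of $\pi_c^{(0)}\om$ and $\pi_c^{(0)}\om'$ at these places run uniformly through the ordered pairs of distinct elements of $\Gamma^2$. Two such elements have different first letters with probability $(d^2-d)/(d^2-1)=d/(d+1)$. In either case, the first two letters that differ form a uniformly distributed pair of distinct letters. The same reasoning applies if $p_3=1$ and $\om_0=\om_0'$, with the parities exchanged. So \eqref{diag} is almost everywhere equal to
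\[
k_2=\begin{cases}
(da_0+a_1)/(d+1)&\text{if }p_3=0,\\
-(da_1+a_0)/(d+1)&\text{if }p_3=1\text{ and }\om_0=\om_0',\\
-\kappa_0(\om_0,\om_0')&\text{if }p_3=1\text{ and }\om_0\ne\om_0'.
\end{cases}
\]
Put $k_2=0$ for $p\ne p'$. Then $k=k_1+k_2$ is a step kernel over the partition generated by $(p,\om_0)$. It satisfies $2^\circ$, and
\[
\tr k=\tr k_2=\frac{(da_0+a_1)-(da_1+a_0)}{2(d+1)},
\]
which is $3^\circ$.

Finally, if $K$ vanishes off the diagonal blocks, then $|Kh|\le\|K\|\int_{\{v\}\times\Delta}|h|$ on $\{v\}\times\Delta$. The points $\theta_c\xi$, $c\in C$, lie in different sets $\{v\}\times\Delta$. Hence $\|\alpha Kh\|_\infty\le\|K\|\|h\|_1$.
\end{proof}

To bring the Main Lemma into a Banach space, take $\Gamma=\{0,1\}$. Let $\mathcal T$ be the tree of finite binary words. For $t\in\mathcal T$, let $|t|$ be its length and $[t]\subset\Delta$ the set of sequences beginning with $t$. If $s$ and $t$ are incomparable, then an alternating kernel $K$ on $\Delta$ has a constant value $K(s,t)$ on $[s]\times[t]$.

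\begin{defn}
A Banach space $X$ \emph{has alternating trees} if there is $\gamma>0$ with the following property. For every $\eta>0$, there exist an alternating kernel $K$ on $\Delta$, with $\|K\|\le1$ and $|\gap K|\ge\gamma$, and bounded families $(x_t)_{t\in\mathcal T}\subset X$ and $(x_t^*)_{t\in\mathcal T}\subset X^*$ such that
\begin{equation}\label{tree}
|x_s^*(x_t)-K(s,t)|\le\eta\quad\text{for all incomparable $s,t$ with $|s|\ge|t|$}.
\end{equation}
\end{defn}

\begin{lem}\label{renorm}
Let $X$ have alternating trees and let $\lambda\ge1$. Then there exist equivalent norms on $Z=\ell_1$ and on $X$, and an operator $S:Z\to X$ of norm at most one in these norms, which is not a pointwise limit of compact operators of norm at most $\lambda$.
\end{lem}

\begin{proof}
Choose $\eps>0$ with $(2\lambda+1)\eps<\gamma/6$, and a multiple $M$ of $24$ with $4/M<\eps$. Take $K$, $(x_t)$, and $(x_t^*)$ for $\eta=M^{-2}$.

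\medskip
(a) Let $Z=\ell_1(\mathcal T)$ and $Se_t=x_t$. Using weak$^*$ limits along a free ultrafilter on $\N$, define $Q\in\cL(X,L_\infty(\Delta))$ and $R\in\cL(L_1(\Delta),Z^{**})$ by
\[
Qx=\lim_n\sum_{|s|=n}x_s^*(x)1_{[s]},\qquad Rh=\lim_n R_nh,\qquad R_nh=\sum_{|t|=n}\Bigl(\int_{[t]}h\Bigr)e_t.
\]
By \eqref{tree}, $|(Qx_t)(\om)-K(\om,\om')|\le\eta$ for almost all $\om\notin[t]$ and all $\om'\in[t]$. Hence, for bounded $h$,
\[
\|QSR_nh-Kh\|_\infty\le\eta\|h\|_1+(\|QS\|+1)2^{-n}\|h\|_\infty.
\]
Passing to the weak$^*$ limit in $L_\infty(\Delta)^{**}$, we get $\|(QS)^{**}R-K\|\le\eta$.

Take $q=2^r\ge M$. By splitting off the first $2r$ letters, we may regard $K$ as an alternating kernel on $\{0,1\}^{2r}\times\Delta$ with the same gap. Let $\alpha$, $\beta$, and $k$ be given by the Main Lemma, and put $f=\alpha Q$ and $g=R\beta$. Then
\begin{equation}\label{close}
\|(fS)^{**}g-k\|\le M\eta+3/M<\eps,\qquad|\tr k|\ge\gamma/6.
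\end{equation}
If $T:Z\to X$ is compact, then $T^{**}$ is a compact operator from $Z^{**}$ into $X$, and
\begin{equation}\label{van}
\tr(fT^{**}g)=\tr\bigl(\alpha(QT^{**}R)\beta\bigr)=0.
\end{equation}

\medskip
(b) Let $\cP$ be a partition over which $k$ is a step kernel. For $A\in\cP$, put $k_A=k(1_A/\mu(A))\in L_\infty(\mu)$. By \eqref{close}, $k_A$ is at distance less than $\eps$ from $(fS)^{**}(Z^{**})$. A functional vanishing on $fS(Z)$ also annihilates $(fS)^{**}(Z^{**})$. Hence, by the Hahn--Banach theorem, there is $z_A\in Z$ with $\|fSz_A-k_A\|<\eps$. Define $g_0:L_1(\mu)\to Z$ by $g_0h=\sum_{A\in\cP}(\int_Ah\,d\mu)z_A$. Then
\[
\|fSg_0-k\|<\eps,\qquad\|(fS)^{**}(g-g_0)\|<2\eps.
\]
Choose $\delta>0$ with $\delta\max\{1,\|S\|\}\|g-g_0\|\le2\eps$, and define equivalent norms on $X$ and $Z$ by
\[
|x|=\max\{\delta\|x\|,\|fx\|\},\qquad|z|=\max\{\delta\|z\|,|Sz|\}.
\]
We write $|\cdot|$ also for the resulting operator norms. Clearly, $|f|\le1$ and $|S|\le1$. The map $z\mapsto(\delta z,\delta Sz,fSz)$ is an isometry of $(Z,|\cdot|)$ into an $\ell_\infty$-sum of three spaces. Its second adjoint is also an isometry, and so $|g-g_0|\le2\eps$. By \eqref{van}, every compact $T:Z\to X$ satisfies
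\[
|\tr(fTg_0)|=|\tr(fT^{**}(g-g_0))|\le2\eps|T|.
\]
The left-hand side depends continuously on the finitely many vectors $Tz_A$. If $S$ were a pointwise limit of compact operators with $|T|\le\lambda$, we would get
\[
\gamma/6-\eps\le|\tr(fSg_0)|\le2\eps\lambda,
\]
contrary to the choice of $\eps$.
\end{proof}

\section{Proofs of Theorems \ref{ell1}, \ref{main}, and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{ell1}]
Let $(x_t)_{t\in\mathcal T}\subset X$ be equivalent to the unit vector basis of $\ell_1(\mathcal T)$. Let $K$ be given by $\kappa_0=1$ and $\kappa_1=0$. The Hahn--Banach theorem provides a bounded family $(x_s^*)\subset X^*$ with $x_s^*(x_t)=K(s,t)$ for incomparable $s,t$, and $x_s^*(x_t)=0$ otherwise. Hence $X$ has alternating trees.

Take the norms and the operator $S$ from Lemma \ref{renorm}. If compact operators $T_\nu$ on $X$ of norm at most $\lambda$ converged pointwise to the identity, then $T_\nu S$ would converge pointwise to $S$. This is impossible.
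\end{proof}

For Theorem \ref{main}, we have to extract alternating trees from a divergent pairing. Part (b) of the next proof uses Rosenthal's independent sequences \cite{R}, in the spirit of Talagrand's work on stable sets of functions \cite{T}. The selection in part (d) is modelled on Stegall's construction of trees in dual spaces \cite{S}.

\begin{lem}\label{extract}
If $X$ fails the martingale pairing property, then $X$ has alternating trees.
\end{lem}

\begin{proof}
By the preceding proof, we may assume that $X$ contains no copy of $\ell_1$. Let $(f_n)$ and $(g_n)$ be martingales in $B_{X^*}$ and $B_{X^{**}}$, relative to partitions $\cP_n$ of $(\Omega,\mu)$, whose pairing diverges on a positive set. We may assume that the $\cP_n$ generate the $\sigma$-algebra.

\medskip
(a) Put $fx=\lim_nf_n(\cdot)(x)$. This defines a contraction $f:X\to L_\infty(\mu)$. The kernels $H_n(\om,\om')=\langle f_n(\om),g_n(\om')\rangle$ form a martingale on $\Omega\times\Omega$. Let $H$ be its limit, so that $|H|\le1$. For a positive set $V$, put
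\[
H_V=\frac1{\mu(V)}\int_VH(\cdot,\om')\,d\mu(\om').
\]
We claim that
\begin{equation}\label{clos}
H_V\ \text{belongs to the closure of $f(B_X)$ in $L_1(\mu)$}.
\end{equation}
Indeed, for $\varphi\in L_\infty(\mu)$,
\begin{align*}
\Bigl|\int\varphi H_V\Bigr|&=\lim_n\Bigl|\Bigl\langle\int\varphi f_n,\frac1{\mu(V)}\int_Vg_n\Bigr\rangle\Bigr|\\
&\le\lim_n\sup_{x\in B_X}\Bigl|\int(E_{\cP_n}\varphi)\,fx\Bigr|=\sup_{x\in B_X}\Bigl|\int\varphi\,fx\Bigr|,
\end{align*}
and the Hahn--Banach theorem applies.

\medskip
(b) Let us say that two sets \emph{meet} if their intersection has positive measure. We prove the following assertion.

\smallskip
\noindent$(*)$ \emph{For every positive $W\subset\Omega\times\Omega$ and every $\eta>0$, there exist a rectangle meeting $W$ and a scalar $a$, $|a|\le1$, such that $|H-a|\le\eta$ almost everywhere on the rectangle.}
\smallskip

It suffices to prove a one-sided version. Let $h=\re(\zeta H)$ with $|\zeta|=1$, and let $b<b'$. If $h>b'$ on $W$, then we assert that $h\ge b$ almost everywhere on some rectangle meeting $W$. To deduce $(*)$, first shrink $W$ so that $|H-a|<\eta/4$ on $W$ for some $a$ with $|a|\le1$. Apply the one-sided version successively with $\zeta=\pm1$ (and $\pm i$ in the complex case), taking $b=\re(\zeta a)-\eta/2$ and $b'=b+\eta/4$. Each time, replace $W$ by its intersection with the rectangle obtained. The intersection of these rectangles is as required.

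Suppose that the one-sided version fails. Then every rectangle meeting $W$ meets both $\{h<b\}$ and $\{h>b'\}$. Write $W^v=\{\om:(\om,v)\in W\}$ and $W_\om=\{v:(\om,v)\in W\}$. Call a point $v$ a \emph{witness} for a finite family of subsets of $\Omega$ if $W^v$ meets each of them. Call the family \emph{admissible} if its witnesses form a positive set. The family $\{\Omega\}$ is admissible. We show that if $U_1,\dots,U_m$ is admissible, then there is $x\in B_X$ such that the $2m$ sets
\begin{equation}\label{split}
U_j\cap\{\re fx<b\},\qquad U_j\cap\{\re fx>b'\}
\end{equation}
also form an admissible family.

The set $\{(\om_1,\dots,\om_m,v):\om_j\in U_j\cap W^v\text{ for all }j\}$ is positive. Hence it has relative measure greater than $1-1/(2m)$ in some product of $m+1$ positive sets. Let $V$ be the last factor of this product. By Fubini's theorem, all the sets
\[
U_j'=\{\om\in U_j:\mu(V\setminus W_\om)<\mu(V)/(2m)\}
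\]
are positive. Let $U\subset U_j'$ be positive, and let $N$ be the set of $v\in V$ for which $W^v$ does not meet $U$. For almost all $\om\in U$, the set $N$ is contained in $V\setminus W_\om$ up to a null set. So $\mu(N)<\mu(V)/(2m)$. Consequently, \emph{any family of at most $2m$ positive sets, each contained in some $U_j'$, is admissible}.

In particular, the set $V_0$ of witnesses for $U_1',\dots,U_m'$ is positive. For every positive $V'\subset V_0$, the rectangle $U_j'\times V'$ meets $W$, and so it meets $\{h<b\}$. It therefore contains a positive rectangle on which $h$ has average less than $b$. Hence there are positive sets $A_j^-\subset U_j'$ and $V''\subset V'$ such that $h(\cdot,v)$ has average less than $b$ on $A_j^-$ for all $v\in V''$. The same argument works for $\{h>b'\}$.

After shrinking $V_0$ in this way $2m$ times, we have positive sets $A_j^\pm\subset U_j'$ and $V_1$ such that $\re(\zeta H_{V_1})$ has average less than $b$ on each $A_j^-$ and greater than $b'$ on each $A_j^+$. By \eqref{clos}, the same is true of $\re fx$ for some $x\in B_X$. Thus each set in \eqref{split} meets the corresponding $U_j'$, and the family \eqref{split} is admissible.

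By induction, we get a sequence $(x_n)\subset B_X$ with the following property. If, for each $n$, one of the sets $\{\re fx_n<b\}$ and $\{\re fx_n>b'\}$ is chosen, then all finite intersections of the chosen sets are positive. Averaging $f$ over these intersections and taking a weak$^*$ cluster point, we obtain $x^*\in B_{X^*}$ with $\re x^*(x_n)\le b$ or $\re x^*(x_n)\ge b'$, according to our choices. So $(x_n)$ has no weakly Cauchy subsequence. By Rosenthal's theorem \cite{R} (see \cite{Do} for complex scalars), $X$ contains $\ell_1$. This contradiction proves $(*)$.

\medskip
(c) Multiplying $(g_n)$ by $i$ if necessary, we find numbers $r<r'$ and a positive set $\Omega_0$ on which
\[
\liminf_n\re H_n(\om,\om)<r<r'<\limsup_n\re H_n(\om,\om).
\]
Let $A\subset\Omega_0$ be positive, and let $P_n(\om)$ be the member of $\cP_n$ containing $\om$. For almost all $\om\in A$, the relative measure of $A$ in $P_n(\om)$ tends to one. The average of $H$ over $(A\cap P_n(\om))^2$ is then $H_n(\om,\om)+o(1)$. Hence the function $\frac12\re(H(\om,\om')+H(\om',\om))$ is greater than $r'$ on a positive subset of $A\times A$, and less than $r$ on another one.

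Let $0<\eta<(r'-r)/2$, and fix a finite $\eta/4$-net in the unit ball of the scalar field. Say that a pair $(a,a')$ of points of the net \emph{occurs} in $A$ if there are positive $U,V\subset A$ such that
\[
|H-a|\le\eta/2\ \text{ a.e.\ on }U\times V,\qquad|H-a'|\le\eta/2\ \text{ a.e.\ on }V\times U.
\]
Let $W$ be either of the two subsets of $A\times A$ just found. Apply $(*)$, with $\eta/4$, first to $W$, and then to the transpose of the intersection of $W$ with the rectangle obtained. It follows that in every positive $A\subset\Omega_0$ there occur a pair with $\frac12\re(a+a')>r'-\eta/2$ and a pair with $\frac12\re(a+a')<r+\eta/2$.

Choose a positive $A_\emptyset\subset\Omega_0$ in which the number of occurring pairs is smallest. These pairs then occur in every positive subset of $A_\emptyset$. Among them, let $(\kappa_0(0,1),\kappa_0(1,0))$ be of the first kind and $(\kappa_1(0,1),\kappa_1(1,0))$ of the second kind. The corresponding alternating kernel satisfies $\|K\|\le1$ and $|\gap K|\ge\gamma$, where $\gamma=(r'-r)/2$ does not depend on $\eta$.

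\medskip
(d) We construct positive sets $A_t$, decreasing along the tree, and vectors $x_t\in B_X$ such that, for distinct words $s,t$ of equal length,
\[
|H-K(s,t)|\le\eta/2\ \text{ a.e.\ on }A_s\times A_t,\qquad|fx_t-K(s,t)|\le\eta\ \text{ a.e.\ on }A_s.
\]
Put $x_\emptyset=0$, and suppose that level $n$ is done. In each $A_t$, $|t|=n$, choose positive sets $B_{t0}$ and $B_{t1}$ showing the occurrence of the pair that defines $\kappa_{n\bmod2}$. For distinct $s,t$ of length $n+1$, the first inequality then holds on $B_s\times B_t$. Hence $|H_{B_t}-K(s,t)|\le\eta/2$ almost everywhere on $B_s$.

Start with $A_s=B_s$ for $|s|=n+1$, and go through the words $t$ of length $n+1$ one at a time. By \eqref{clos}, there is $x_t\in B_X$ such that $\{|fx_t-H_{B_t}|<\eta/2\}$ meets all the current sets $A_s$. Replace each $A_s$ by its intersection with this set. When all $t$ have been treated, level $n+1$ is done.

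The functionals $x_s^*(x)=\mu(A_s)^{-1}\int_{A_s}fx\,d\mu$ now satisfy \eqref{tree}.
\end{proof}

In the positive direction, martingale convergence supplies a trace. Let $(\Omega,\mu)$ be a probability space, $f\in\cL(X,L_\infty(\mu))$, and $g\in\cL(L_1(\mu),X^{**})$. For a positive set $A$, define $f_A\in X^*$ and $g_A\in X^{**}$ by $f_A(x)=\mu(A)^{-1}\int_Afx\,d\mu$ and $g_A=g(1_A/\mu(A))$. For a partition $\cP$, put
\[
\tau_\cP(f,g)=\sum_{A\in\cP}\mu(A)\langle f_A,g_A\rangle.
\]

\begin{lem}\label{tau}
Let $X$ have the martingale pairing property. Then $\tau(f,g)=\lim_\cP\tau_\cP(f,g)$ exists along the net of all partitions, and $|\tau(f,g)|\le\|f\|\|g\|$.

Further, let $\rho:(\tilde\Omega,\tilde\mu)\to(\Omega,\mu)$ be measure preserving, let $Jh=h\circ\rho$, and let $\E:L_1(\tilde\mu)\to L_1(\mu)$ be the conditional expectation given $\rho$. Then
\begin{itemize}
\item[$1^\circ$] $\tau(\varphi f,g)=\tau(f,g\varphi)$ for all $\varphi\in L_\infty(\mu)$, acting by multiplication,
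\item[$2^\circ$] $\tau(Jf,\tilde g)=\tau(f,\tilde gJ)$ for all $\tilde g\in\cL(L_1(\tilde\mu),X^{**})$,
\item[$3^\circ$] $\tau(\tilde f,g\E)=\tau(\E\tilde f,g)$ for all $\tilde f\in\cL(X,L_\infty(\tilde\mu))$.
\end{itemize}
\end{lem}

\begin{proof}
Along an increasing sequence of partitions, $\tau_\cP(f,g)$ is the expectation of the pairing of two bounded martingales, and so it converges. Hence the whole net is Cauchy. The norm estimate is clear. Identity $1^\circ$ is obvious for simple $\varphi$, and follows in general by continuity.

For $2^\circ$, fix a partition $\mathcal Q$ of $\tilde\Omega$, and put $w_B=\E1_B$ for $B\in\mathcal Q$. Given a partition $\cP$ of $\Omega$, let $\tilde\cP$ consist of the positive sets of the form $\tilde A=B\cap\rho^{-1}A$, with $A\in\cP$ and $B\in\mathcal Q$. For such a set,
\[
\tilde\mu(\tilde A)\bigl((Jf)_{\tilde A}-f_A\bigr)(x)=\int_A(w_B-E_\cP w_B)\,fx\,d\mu.
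\]
Replacing each $(Jf)_{\tilde A}$ by $f_A$ turns $\tau_{\tilde\cP}(Jf,\tilde g)$ into $\tau_\cP(f,\tilde gJ)$. Therefore,
\[
|\tau_{\tilde\cP}(Jf,\tilde g)-\tau_\cP(f,\tilde gJ)|\le\|f\|\|\tilde g\|\sum_{B\in\mathcal Q}\|w_B-E_\cP w_B\|_1,
\]
which tends to zero along $\cP$. Since $\tilde\cP$ refines the arbitrary partition $\mathcal Q$, we get $2^\circ$. The proof of $3^\circ$ is the same, starting from
\[
\tilde\mu(\tilde A)\bigl((g\E)_{\tilde A}-g_A\bigr)=g\bigl(1_A(w_B-E_\cP w_B)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Clearly, $2^\circ$ implies $3^\circ$. By Lemma \ref{renorm}, condition $3^\circ$ excludes alternating trees. Hence it implies $1^\circ$ by Lemma \ref{extract}, and it excludes $\ell_1$ by the proof of Theorem \ref{ell1}. If $X$ has the $\lambda$-bounded compact approximation property in every equivalent norm, then $3^\circ$ follows by composing $S$ with the approximating operators. It remains to prove $1^\circ\Rightarrow2^\circ$.

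\medskip
(b) Assume $1^\circ$, which is an isomorphic condition. Let $X$ and $Z$ carry the given norms, and let $\|S\|=1$. Suppose that $x_1^*,\dots,x_n^*\in X^*$ and $z_1,\dots,z_n\in Z$ satisfy $|\sum_jx_j^*(Tz_j)|\le\|T\|$ for all $T\in\cF(Z,X)$. By the Hahn--Banach theorem in the strong operator topology, it suffices to show that $|\sum_jx_j^*(Sz_j)|\le1$.

We use Grothendieck's integral representation \cite{G}. The space $\cF(Z,X)$ embeds isometrically into $C(\Omega)$, where $\Omega=B_{X^*}\times B_{Z^{**}}$ has the product of the weak$^*$ topologies. Hence there are a Radon probability $\mu$ on $\Omega$ and a Borel function $w$, $|w|\le1$, such that
\[
\sum_jx_j^*(x)z^*(z_j)=\int w\,x^*(x)\,z^{**}(z^*)\,d\mu(x^*,z^{**}),\qquad x\in X,\ z^*\in Z^*.
\]
Put $(fx)(x^*,z^{**})=w\,x^*(x)$ and $(gh)(z^*)=\int h\,z^{**}(z^*)\,d\mu$. These formulas define contractions $f:X\to L_\infty(\mu)$ and $g:L_1(\mu)\to Z^{**}$ with
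\begin{equation}\label{fact}
g(fx)=\sum_jx_j^*(x)z_j,\qquad x\in X.
\end{equation}
Since $|\tau(f,S^{**}g)|\le1$, it is enough to prove that $\tau(f,S^{**}g)=\sum_jx_j^*(Sz_j)$.

\medskip
(c) Identify $Z^*$ isomorphically with $C(L)$, where $L$ is the Stone--\v Cech compactification of $\N$. Then $Z^{**}$ is the space $M(L)$ of Radon measures. Let $C>0$ bound the norm of $g:L_1(\mu)\to M(L)$. Since $L_1(\mu)\hat\otimes_\pi C(L)=L_1(\mu;C(L))$, the formula $\sigma(h\otimes\psi)=(gh)(\psi)$ defines a functional on $C(\Omega)\otimes C(L)$ satisfying
\[
|\sigma(\Phi)|\le C\int\sup_{t\in L}|\Phi(\om,t)|\,d\mu(\om).
\]
Thus $\sigma$ is a Radon measure on $\Omega\times L$, and the first marginal $\mu_0$ of $C^{-1}|\sigma|$ satisfies $\mu_0\le\mu$. Fix $t_0\in L$ and put
\[
\tilde\mu=C^{-1}|\sigma|+(\mu-\mu_0)\otimes\delta_{t_0}.
\]
This is a probability measure with first marginal $\mu$, and $\sigma=\varphi\tilde\mu$ for some $\varphi\in L_\infty(\tilde\mu)$. Let $\mu'$ be its second marginal.

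Let $J$ denote composition with the first projection, and let $\E$ denote conditional expectation given the second projection. Let $G:L_1(\mu')\to Z^{**}$ be the injection $G\psi=\psi\mu'$. By the definition of $\sigma$, we have $g=G\E\varphi J$. Put $f'=\E\varphi Jf\in\cL(X,L_\infty(\mu'))$. By Lemma \ref{tau},
\[
\tau(f,S^{**}g)=\tau(Jf,S^{**}G\E\varphi)=\tau(\varphi Jf,S^{**}G\E)=\tau(f',S^{**}G).
\]
By \eqref{fact}, $Gf'=\sum_jx_j^*\otimes z_j$. As $G$ is injective, $f'$ has finite rank, say $f'=\sum_ly_l^*\otimes\psi_l$. Then $\sum_ly_l^*\otimes G\psi_l=\sum_jx_j^*\otimes z_j$ in $X^*\otimes Z^{**}$, and
\[
\tau(f',S^{**}G)=\lim_\cP\sum_l\langle y_l^*,S^{**}GE_\cP\psi_l\rangle=\sum_l\langle y_l^*,S^{**}G\psi_l\rangle=\sum_jx_j^*(Sz_j).
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $P_n$ are the basis projections of $\ell_1$, then $2P_n-I$ is an isometry for $\|\cdot\|_1$. Hence $|2P_n-I|\le D$ and $|P_n|\le(D+1)/2$. This proves the first assertion.

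Let $0<\eps<1/2$. Apply the Main Lemma to the kernel $K$ that has $\kappa_0=1$, $\kappa_1=-1$, and vanishes off the diagonal blocks. For large $d$ and $M$, the operator $H=\alpha K\beta$ and the step kernel $k$, over a partition $\cP$, satisfy
\[
\|H\|\le\|\alpha K\|\le1,\qquad\|H-k\|\le\eps,\qquad\tr k\ge1-\eps.
\]
Since $kE_\cP=k$, we also have $\|HE_\cP-H\|\le2\eps$ and $|\tr(HE_\cP)|\ge1-2\eps$.

Let $\rho:\ell_1\to L_1(\Lambda\times\Delta)$ be a quotient map. As $L_\infty$ is $1$-injective, $\rho^*$ has a left inverse of norm one. Restricting the adjoint of this left inverse to $L_1$, we get a contraction $R:L_1(\Lambda\times\Delta)\to\ell_1^{**}$ such that $\rho^{**}R$ is the canonical embedding. Put $f=\alpha K\rho$ and $g_1=R\beta$. These are contractions, and $f^{**}g_1=H$. By lifting the vectors $\beta(1_A/\mu(A))$, $A\in\cP$, we also get a finite-rank $g_0:L_1(\mu)\to\ell_1$ with $\|g_0\|\le1+\eps$ and $fg_0=HE_\cP$.

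Define $|z|=\max\{\|z\|_1/D,\|fz\|\}$, so that $D^{-1}\|z\|_1\le|z|\le\|z\|_1$. Let $a=(D+1)/(2D)$ and $g=ag_0-(1-a)g_1$. Then
\[
\|g\|\le1+\eps,\qquad f^{**}g=D^{-1}H+a(HE_\cP-H).
\]
Hence $|f|\le1$ and $|g|\le D^{-1}+2\eps$. For $T\in\cF(\ell_1,\ell_1)$, the Main Lemma gives $\tr(fT^{**}g_1)=0$, and so
\[
a|\tr(fTg_0)|=|\tr(fT^{**}g)|\le(D^{-1}+2\eps)|T|.
\]
If this norm has the $\lambda$-BAP, we let $T$ tend to the identity and obtain
\[
\lambda\ge\frac{D+1}2\cdot\frac{1-2\eps}{1+2\eps D}.
\]
Finally, take the $\ell_1$-sum of these spaces for $\eps=1/n$, $n\ge3$. It is $\ell_1$ with a norm satisfying the required inequalities, and each summand is $1$-complemented in it.
\end{proof}

\section{Applications to Renormings of Classical Spaces}

In several large classes of spaces, the absence of $\ell_1$ forces the dual to have the RNP. For these classes, Theorem \ref{ell1} turns Theorem \ref{groth} into a characterization.

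\begin{thm}\label{classes}
Let $X$ be a complemented subspace of a Banach lattice, a $C^*$-algebra, or a weakly sequentially complete Banach space. The following are equivalent.
\begin{itemize}
\item[$1^\circ$] $X$ has the MAP in every equivalent norm.
\item[$2^\circ$] For some $\lambda\ge1$, $X$ has the $\lambda$-BAP in every equivalent norm.
\item[$3^\circ$] $X^*$ has the AP and the RNP.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{groth}, only $2^\circ\Rightarrow3^\circ$ needs a proof. Assume $2^\circ$. Then $X^*$ has the AP by \cite{FJ}, and $X$ contains no copy of $\ell_1$ by Theorem \ref{ell1}.

Ghoussoub and Saab \cite{GS} proved that if $X$ contains no copy of $\ell_1$ and $X^*$ is complemented in a Banach lattice, then $X^*$ has the RNP. This settles the first case.

In a $C^*$-algebra, a self-adjoint element with uncountable spectrum generates a subalgebra containing $\ell_1$. So, in the second case, all such spectra are countable. This means that $X$ is scattered, and $X^{**}$ is then a direct sum of type I factors (see, e.g., \cite{GK} and its references). Hence $X^*$ is an $\ell_1$-sum of trace classes and has the RNP.

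In the third case, $X$ is reflexive by Rosenthal's theorem.
\end{proof}

In particular, $C(L)$ has the MAP in every equivalent norm if and only if the compact space $L$ is scattered. A weakly sequentially complete space has the MAP in every equivalent norm if and only if it is reflexive and has the AP.

When the martingale pairing property fails, the MAP can be destroyed by an arbitrarily small change of the norm. We equip the set of equivalent norms with the topology of uniform convergence on $B_X$.

\begin{cor}
Let $X$ fail the martingale pairing property; for instance, let $X$ contain $\ell_1$. Then the equivalent norms with the MAP form a closed nowhere dense set.
\end{cor}

\begin{proof}
A limit of norms with the MAP has the $\lambda$-BAP for all $\lambda>1$, and hence the MAP. So the set is closed.

Let $\|\cdot\|$ be any equivalent norm and $0<\eps<1$. Choose $x_0\in X$ and $x_0^*\in X^*$ of norm one with $x_0^*(x_0)=1$. Put $Y=\ker x_0^*$ and $Px=x-x_0^*(x)x_0$. Since the martingale pairing property is stable under direct sums, $Y$ fails it. By Theorem \ref{main}, $Y$ has an equivalent norm $|\cdot|_Y$ without the MAP. Scale it so that $|Px|_Y\le\eps\|x\|$ for all $x\in X$, and put
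\[
|x|=\max\{(1-\eps)\|x\|,\ |x_0^*(x)|+|Px|_Y\}.
\]
Then $(1-\eps)\|x\|\le|x|\le(1+\eps)\|x\|$. Fix $s>0$ so small that $|x_0+sy|\le1+s$ whenever $y\in Y$ and $|y|_Y\le1$.

Suppose that $|\cdot|$ has the MAP. Given $\delta>0$ and a finite subset of $Y$, there is a finite-rank $T$ with $|T|\le1+\delta$ which fixes this subset and $x_0$. For $|y|_Y\le1$,
\[
1+s|PTy|_Y\le\tfrac12\bigl(|T(x_0+sy)|+|T(x_0-sy)|\bigr)\le(1+\delta)(1+s).
\]
So $PT$ has norm at most $1+\delta(1+s)/s$ on $(Y,|\cdot|_Y)$. As $\delta$ is arbitrary, this space has the MAP, a contradiction.
\end{proof}

Containment of $\ell_1$ is not the only obstruction. Hagler's space $JH$ \cite{H} is the completion of the finitely supported functions on $\mathcal T$ under the norm
\[
\|x\|=\sup\sum_j\Bigl|\sum_{t\in I_j}x(t)\Bigr|.
\]
Here the supremum is over all families of disjoint segments $I_j$ of $\mathcal T$ which begin at one common level and end at one common level. Hagler proved that $JH$ contains no copy of $\ell_1$.

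\begin{cor}
The space $JH$ fails the martingale pairing property. For every $\lambda\ge1$, it has an equivalent norm failing the $\lambda$-BAP.
\end{cor}

\begin{proof}
Let $x_s^*(x)$ be the sum of $x$ over all initial parts of the word $s$, so that $\|x_s^*\|\le1$. Let $x_t$ be the indicator of the antichain
\[
\{(t_0,\dots,t_{n-1},1-t_n):\ n<|t|,\ n\text{ even}\}.
\]
Consider a family of disjoint segments beginning at level $m$. At most one word of the antichain has length $m$. All its longer words extend the same word of length $m$, so at most one of them is covered by the family. Hence $\|x_t\|\le2$.

For incomparable $s$ and $t$, the value $x_s^*(x_t)$ is $1$ if they first differ at an even place, and $0$ otherwise. So $JH$ has alternating trees, and Lemma \ref{renorm} and Theorem \ref{main} apply.
\end{proof}

Finally, we return to Oja's question. For the zero subspace and $\lambda=1$, \cite[Corollary 4.5(b)]{O2} implies that $X^*$ has the $3$-BAP, provided that $X$ has the $\pi_1$-property, $X^*$ has the AP, and $X^*$ or $X^{**}$ has the RNP. The last assumption cannot be dropped. Indeed, let $Z$ be the renorming of $\ell_1$ from Theorem \ref{sharp} with $D>5$ (a norm from \cite{OAI} would also do). Let $Z_n$ be the span of its first $n$ unit vectors, and let $X$ be the $\ell_1$-sum of the $Z_n$. Then $X$ has the $\pi_1$-property. It is isomorphic to $\ell_1$, so $X^*$ has the AP. As in \cite{J}, the isometry $z^*\mapsto(z^*|_{Z_n})_n$ of $Z^*$ into $X^*$ has a left inverse of norm one, given by a pointwise limit along an ultrafilter. If $X^*$ had the $3$-BAP, then so would $Z^*$, and hence $Z$, which is false.

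\end{document}
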